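# Hidden Convexity in Optimal Stratification

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study Dalenius's problem of cutting a population into $L$ strata so as to minimize the variance of the stratified mean under Neyman allocation. If the variable has a logconcave density, the objective is strictly convex in the stratum weights. If its logarithm has a logconcave density, the objective is strictly convex in the stratum totals. Both facts are cases of one theorem, which shows that Dalenius's equations have exactly one solution, for every $L$, for normal, lognormal, gamma, Weibull, Pareto and beta populations with finite variance. The convexity carries over to other allocations and to two models with an auxiliary variable. For proportional allocation, we prove that the Lloyd–Max quantizer is unique for lognormal and finite-variance Student $t$ distributions, neither of which is logconcave.

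## 1. Introduction

Most large surveys are stratified. A statistical office sorts firms into size classes before sampling them; an auditor groups invoices by book value; a Monte Carlo study splits the range of an input and simulates each part separately. In each case someone must decide where one class ends and the next begins. For a skewed population, this decision can have a large effect on precision.

Dalenius (1950) gave the problem its standard form. Boundaries $x_1<\dots<x_{L-1}$ cut the range of a variable $X$ into $L$ strata, with weights $W_k$, means $\mu_k$ and standard deviations $\sigma_k$. When the sample is divided optimally among the strata (Neyman allocation), the standard error is proportional to $\sum_k W_k\sigma_k$. The best boundaries satisfy *Dalenius's equations*,

$$
\frac{\sigma_k^2+(x_k-\mu_k)^2}{\sigma_k}=\frac{\sigma_{k+1}^2+(x_k-\mu_{k+1})^2}{\sigma_{k+1}},\qquad k=1,\dots,L-1. \tag{D}
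$$

These conditions are only necessary. The objective is not convex in the boundaries, and a solution of (D) can even be a local maximum. For which populations is the solution unique, and hence optimal? To our knowledge this question has remained open for general $L$, even for the normal and lognormal distributions.

We answer it for a class of densities that we call *projectively logconcave*. The class includes every case in which $X$, $\log X$ or $\log(X/(1-X))$ has a logconcave density. Our first main result is that the cost $W\sigma$ of a stratum is a convex function of its two endpoints, once these are measured in suitable units. For a logconcave density, a boundary should be measured by the share of the population below it. For a lognormal or Pareto population of firms, it should be measured by the share of total sales below it.

Our second main result is that the whole objective is strictly convex in these units, so (D) has exactly one solution. Consequently, adjusting one boundary at a time converges to the global optimum from any start.

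Section 4 extends the analysis to other allocations and to stratification by an auxiliary variable. Section 5 treats proportional allocation, which is the same problem as least-squares quantization. Section 6 marks the limits of the results: our condition is necessary for convexity, and uniqueness can fail with two heavy tails or with a large sampling fraction.

**Related literature.** Cochran (1977, Chapter 5A) reviews the classical theory. Much of the work on (D) concerns approximate solutions, such as the cumulative $\sqrt f$ rule of Dalenius and Hodges (1959) and the geometric rule of Gunning and Horgan (2004). Sethi (1963) and Taguri (1983) compute boundaries numerically for particular distributions. Lavallée and Hidiroglou (1988) give an iterative method for skewed populations, and Kozak (2004) uses random search. Dynamic programming finds the global optimum of a discretized problem (Bühler and Deutler, 1975), but does not determine the number of solutions of (D). Schneeberger (1979) shows that the variance can have saddle points.

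More is known under proportional allocation, where the objective is $\sum_k W_k\sigma_k^2$. Fleischer (1964), Trushkin (1982) and Kieffer (1983) prove uniqueness under logconcavity. Mease and Nair (2006) give another proof and refute an earlier claim that a weaker condition suffices. Chow's (1982) theorem, applied to the quantile function, covers densities with $1/f$ concave, and Fort and Pagès (2002) treat power laws. Our Neyman result implies the logconcave case, and Theorem 3 goes beyond it.

A key tool in that literature is a shifting argument: under logconcavity, moving an interval by $\varepsilon$ moves its conditional mean by at most $\varepsilon$ (Mease and Nair, 2006). Lyu, Suen and Zhang (2023, Lemma 2 and Proposition 1) apply it to both the means and the cutoffs, and obtain uniqueness for convex value functions with logconcave curvature. Boutoille and Pagès (2025) study the related Bregman quantization problem. We use the shifting technique, in a nonlinear coordinate, in Lemma 2 and Theorem 3(a).

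Shifting alone does not settle the Neyman problem. It requires the cross derivative of the stratum cost to be nonpositive, which is true for $W\sigma^2$ but false for $W\sigma$. Lemma 3 supplies the missing inequality. Its proof uses moment matching and sign changes, a standard method (Karlin and Studden, 1966; Eskenazis, Nayar and Tkocz, 2018).

## 2. Model

The variable $X$ has finite variance. Its density $f$ is continuous and positive on an open interval $J=(\underline x,\overline x)$, possibly unbounded, and is zero elsewhere. A *stratification* is a sequence $\underline x=x_0<x_1<\dots<x_L=\overline x$ with $L\ge2$. We call $C_k=W_k\sigma_k$ the *cost* of the stratum $(x_{k-1},x_k)$. It satisfies

$$
C_k^2=\frac12\int_{x_{k-1}}^{x_k}\int_{x_{k-1}}^{x_k}(y-x)^2f(x)f(y)\,dx\,dy. \tag{1}
$$

With $n_k$ independent draws from stratum $k$, the stratified mean has variance $\sum_k C_k^2/n_k$. As in the classical formulation, sample sizes are real numbers and there is no finite population correction. Given the total $n$, the variance is smallest when $n_k\propto C_k$. It then equals $\Phi^2/n$, where

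$$
\Phi:=\sum_{k=1}^L C_k .
$$

By (1), $\partial\Phi/\partial x_k$ is $f(x_k)/2$ times the difference between the two sides of (D).

An optimal stratification exists. Indeed, if we allow empty strata at zero cost, $\Phi$ is continuous on a compact set of extended-real boundaries. Splitting a stratum strictly lowers the cost, because

$$
W_1\sigma_1+W_2\sigma_2\le\sqrt{W}\sqrt{W_1\sigma_1^2+W_2\sigma_2^2}<W\sigma .
$$

A minimizer therefore has no empty stratum, and it solves (D).

We now introduce the change of units. A *scale* is a polynomial $v$ of degree at most two that is positive on $J$ and has nonnegative discriminant $v'^2-2vv''$. Write this constant as $4\omega^2$, with $\omega\ge0$. Let $\tau$ be an antiderivative of $1/v$, and define

$$
h(\tau(x)):=v(x)^2f(x),\qquad \xi(x):=\int_{\underline x}^{x}v(y)f(y)\,dy .
$$

The function $\xi$ is bounded and strictly increasing, and $d\xi=h(z)\,dz$ when $z=\tau(x)$. The vectors $(\xi(x_1),\dots,\xi(x_{L-1}))$ fill an open simplex. **From now on, convexity of a cost refers to these coordinates unless we specify others.**

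**Definition 1.** The density $f$ is *projectively logconcave*, with scale $v$, if $h$ is logconcave on $\tau(J)$.

Three scales cover the usual models:

| $v(x)$ | $\tau(x)$ | Examples in which $\tau(X)$ has a logconcave density |
|---|---|---|
| $1$ | $x$ | normal, logistic, Laplace, exponential, uniform, triangular |
| $x$ | $\log x$ | lognormal, gamma, Weibull, Pareto, log-logistic, $F$, inverse Gaussian |
| $x(1-x)$ | $\log\frac{x}{1-x}$ | beta |

In each row, logconcavity of the density of $\tau(X)$ implies that of $h$. The reason is that $h$ is this density times $v\circ\tau^{-1}$, whose logarithmic derivative $v'\circ\tau^{-1}$ is nonincreasing. All shape parameters that give a finite variance are allowed, and so are all truncations.

**Example 1** (Business survey). Let $X$ be a firm's sales, with $\log X\sim N(\theta,\rho^2)$. The density is not logconcave. With $v(x)=x$, however, $h$ is proportional to the $N(\theta+\rho^2,\rho^2)$ density. The coordinate $\xi(x)$ is proportional to the total sales of firms smaller than $x$.

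Quadratic scales are useful because they keep the kernel in (1) invariant under translation. Define

$$
s(u):=\frac{\sinh\omega u}{\omega},\qquad K(u):=s(u)^2,
$$

with $s(u)=u$ if $\omega=0$. The function $K$ is even and convex, with $K(0)=0$ and $K''=2+4\omega^2K$.

**Lemma 1.** *For all $x,y\in J$, we have $(y-x)^2=v(x)v(y)K(\tau(y)-\tau(x))$.*

*Proof.* Fix $x$, and regard $w=(y-x)/\sqrt{v(x)v(y)}$ as a function of $z=\tau(y)$. Since $d/dz=v(y)\,d/dy$,

$$
\frac{dw}{dz}=\frac{v(y)-\frac12(y-x)v'(y)}{\sqrt{v(x)v(y)}},\qquad \frac{d^2w}{dz^2}=\frac{v'^2-2vv''}{4}\,w=\omega^2w .
$$

At $y=x$ we have $w=0$ and $dw/dz=1$. Hence $w=s(z-\tau(x))$. ∎

## 3. Neyman Allocation

We start with a single stratum.

**Theorem 1.** *Suppose $f$ is projectively logconcave. The cost of the stratum $(x,y)$ is a jointly convex function of $(\xi(x),\xi(y))$, for $\underline x\le x\le y\le\overline x$.*

By continuity, it is enough to consider a stratum whose image under $\tau$ has endpoints $a<b$ inside $\tau(J)$. With all integrals taken over $[a,b]$, put

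$$
S=\int h,\qquad U(z)=\int K(z-t)h(t)\,dt,\qquad D=\frac12\int Uh .
$$

Lemma 1 and (1) give $C=\sqrt D$. We also need the following positive numbers:

$$
p=h(a),\quad A=U(a),\quad A_1=-U'(a);\qquad q=h(b),\quad B=U(b),\quad B_1=U'(b).
$$

Differentiating with respect to the two $\xi$-coordinates means applying $p^{-1}\partial_a$ and $q^{-1}\partial_b$. The gradient of $D$ is therefore $(-A,B)$. Its Hessian has diagonal entries $A_1/p$ and $B_1/q$, and off-diagonal entry $-K(b-a)$. So the Hessian of $C$ is $H/(4C^3)$, where

$$
H=\begin{pmatrix}H_a&-Q\\-Q&H_b\end{pmatrix},\quad
H_a=\frac{2DA_1}{p}-A^2,\quad H_b=\frac{2DB_1}{q}-B^2,\quad Q=2DK(b-a)-AB. \tag{2}
$$

The term $Q$ can have either sign. For a short stratum, $Q\sim p^2(b-a)^6/18$. For the standard normal stratum $(-b,b)$ with $v=1$, we have $Q\sim-b^4$ as $b\to\infty$. We use one lemma for each sign. The first describes the effect of shifting $[a,b]$, which moves the $\xi$-coordinates in the direction $(p,q)$.

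**Lemma 2.** *If $\log h$ is affine on $[a,b]$, then $pH_a=qQ$ and $qH_b=pQ$. If $\log h$ is concave but not affine on $[a,b]$ and $Q\ge0$, then $pH_a>qQ$ and $qH_b>pQ$. Replacing "concave" by "convex" reverses these two inequalities.*

*Proof.* Let $\mathcal V$ be the span of $1,e^{2\omega t},e^{-2\omega t}$, or of $1,t,t^2$ if $\omega=0$. It is also the span of the translates of $K$, and it contains $U$. A nonzero element of $\mathcal V$ has at most two zeros, counted with multiplicity. Consider

$$
T(t)=B\,U(t)-2D\,K(b-t),
$$

which belongs to $\mathcal V$. We have $T(a)=-Q$, $T(b)=B^2$ and $\int Th=0$. Since $K'$ is odd, $\int U'h=0$, and so $\int T'h=2DB_1$. Let $\kappa$ be the right derivative of $\log h$. Integration by parts gives $qB^2+pQ=2DB_1+\int T\kappa h$, that is,

$$
qH_b-pQ=-\int T\kappa h .
$$

This vanishes if $\kappa$ is constant.

If $Q\ge0$, then $T(a)\le0<T(b)$. Together with $\int Th=0$ and the bound on zeros, this shows that $T$ has exactly one zero $t_0$ in $(a,b)$, where it turns from negative to positive. Now $\int T\kappa h=\int T\,(\kappa-\kappa(t_0))\,h$. For nonconstant $\kappa$, this is negative if $\kappa$ is nonincreasing and positive if $\kappa$ is nondecreasing. The statements about $H_a$ follow by reflection. ∎

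The second lemma bounds the diagonal of $H$ whatever the sign of $Q$. Its proof, in the Appendix, shows that the worst case is a truncated exponential and then treats that case directly.

**Lemma 3.** *If $h$ is logconcave, then*

$$
H_a\ge\Big(A-\frac{2D}{S}\Big)^2,\qquad H_b\ge\Big(B-\frac{2D}{S}\Big)^2 .
$$

*Moreover, $Q>0$ if $\log h$ is affine on $[a,b]$.*

*Proof of Theorem 1.* There are three cases.

*Case 1: $\log h$ is affine on $[a,b]$.* Then $Q>0$ by Lemma 3. By Lemma 2, $H$ is positive semidefinite and its kernel is spanned by $(p,q)$.

*Case 2: $\log h$ is not affine and $Q\ge0$.* Lemma 2 gives $H_a,H_b>0$ and $H_aH_b>Q^2$. So $H$ is positive definite.

*Case 3: $Q<0$.* Because $K$ is convex and $K(0)=0$, we have $K(t-a)+K(b-t)\le K(b-a)$ on $[a,b]$. Integrating against $h$ gives $A+B\le S\,K(b-a)$. Hence

$$
0<-Q\le AB-\frac{2D(A+B)}{S}<\Big(A-\frac{2D}{S}\Big)\Big(B-\frac{2D}{S}\Big).
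$$

Lemma 3 now gives $H_a,H_b>0$ and $H_aH_b>Q^2$. Again $H$ is positive definite. ∎

### 3.1. Uniqueness of the optimal boundaries

Theorem 1 shows that every solution of (D) is a global minimum. The next result rules out ties.

**Theorem 2.** *Suppose $f$ is projectively logconcave. For every $L\ge2$, the objective $\Phi$ is strictly convex on the set of stratifications. Consequently (D) has exactly one solution, and it is the optimal stratification.*

*Proof.* If strict convexity fails, then each of the convex functions $C_k$ is affine on a common open segment, with direction $(\Delta_1,\dots,\Delta_{L-1})\ne0$. Fix a point of this segment and let $z_k=\tau(x_k)$.

Suppose $L\ge3$, and consider the inner strata $k=2,\dots,L-1$. Along the segment, $(\Delta_{k-1},\Delta_k)$ lies in the kernel of the Hessian of $C_k$. By the proof of Theorem 1, its entries are both zero or both nonzero. So every $\Delta_k$ is nonzero, and every inner stratum is in Case 1 at every point of the segment. Moving slightly in both directions produces overlapping intervals on which $\log h$ is affine. Hence $\log h$ is affine on a neighborhood of $[z_1,z_{L-1}]$.

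Next, for any $L\ge2$, consider the first stratum as a function of its right endpoint $b$. By Lemma 1 and the finite variance, every element of $\mathcal V$ is integrable against $h$. We may therefore let $a\downarrow\inf\tau(J)$ in (2) and Lemma 3. Since $C_1$ is affine, $H_b=0$ for all $b$ near $z_1$. Thus $B=2D/S$ there.

Because $dD/dS=B$, it follows that $D=\gamma S^2$ and $B=2\gamma S$ for a constant $\gamma>0$. Differentiating twice in $b$, and using $K''=2+4\omega^2K$ and $K(0)=K'(0)=0$, we get

$$
2\gamma\,h'(b)=\frac{d^2B}{db^2}=2S+4\omega^2B>0 .
$$

So $h$ is strictly increasing near $z_1$. The same argument for the last stratum shows that $h$ is strictly decreasing near $z_{L-1}$. This is impossible if $L=2$, and it contradicts the affinity of $\log h$ if $L\ge3$.

Finally, a strictly convex function has at most one critical point, and Section 2 showed that the optimum is a critical point. ∎

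### 3.2. Symmetry and computation

Since $K$ is even, a reflection that preserves $h$ also preserves $\Phi$. Uniqueness then gives the following.

**Corollary 1.** *If $h$ is logconcave and symmetric about $z^*$, the optimal boundaries satisfy $\tau(x_k)+\tau(x_{L-k})=2z^*$ for $k=1,\dots,L-1$.*

In particular, the optimal boundaries for a normal population are symmetric about the mean.

**Example 1 (continued).** For lognormal sales, Corollary 1 gives $x_kx_{L-k}=e^{2(\theta+\rho^2)}$. The $k$-th stratum from the bottom and the $k$-th stratum from the top account for the same share of total sales. With two strata, the optimal boundary is exactly $e^{\theta+\rho^2}$.

Theorem 2 also justifies a simple algorithm. A *sweep* visits $k=1,\dots,L-1$ in turn and solves the $k$-th equation of (D) for $x_k$, holding its neighbors fixed. This is a two-strata problem for a truncation of $f$, so it has a unique solution.

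**Proposition 1.** *If $f$ is projectively logconcave, repeated sweeps converge to the optimal stratification from any initial stratification.*

*Proof.* On the closed simplex, let $R_k$ minimize $\Phi$ over the $k$-th coordinate. The minimizer is unique, so $R_k$ is continuous by the maximum theorem. It strictly lowers $\Phi$ at every point that it moves.

The values of $\Phi$ along the iterates converge, so a sweep cannot lower $\Phi$ at a limit point. Every limit point is therefore fixed by all the $R_k$. Such a point has no empty stratum next to a nonempty one, since splitting lowers the cost. It is thus a stratification, and it solves (D). By Theorem 2 there is only one limit point. ∎

## 4. Other Allocations and Auxiliary Variables

Surveys often depart from Neyman allocation. Because Theorem 1 applies to each stratum separately, it also covers the joint choice of boundaries and sample sizes. A *design* consists of a stratification, in $\xi$-coordinates, and positive sample sizes $n_1,\dots,n_L$.

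**Proposition 2.** *If $f$ is projectively logconcave, the variance $\sum_kC_k^2/n_k$ is a convex function of the design. On any convex set of designs, every local minimum is global, and all minimizers have the same boundaries.*

*Proof.* The function $(c,n)\mapsto c^2/n$ is convex, and it is strictly increasing in $c\ge0$. Convexity thus follows from Theorem 1. Suppose two minimizers have different boundaries. By Theorem 2, the value of some $C_k$ at their midpoint is strictly below the average of its two values. The midpoint then has a strictly smaller variance, a contradiction. ∎

This covers equal allocation, fixed bounds on the $n_k$, and a linear budget with different unit costs across strata. When $v=1$, the constraints $n_k=nW_k$ of proportional allocation are linear as well. We thereby recover the classical uniqueness theorem for least-squares quantization of logconcave densities.

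In practice, strata are often formed from a known variable $X$ in order to estimate the mean of another variable $Y$ (Dalenius and Gurney, 1951; Rivest, 2002). The cost of a stratum is then its weight times the standard deviation of $Y$ within it.

**Proposition 3.** *Let $\operatorname{Var}(\varepsilon\mid X)=\eta^2$ be constant, and suppose that one of the following holds:*

*(a) $Y=\alpha+\beta X+\varepsilon$, where $\beta\ne0$, $\mathbb E[\varepsilon\mid X]=0$, and $f$ is logconcave;*

*(b) $Y=X^\beta\varepsilon$, where $\beta>0$, $\mathbb E[\varepsilon\mid X]=1$, $\mathbb E X^{2\beta}<\infty$, and $\log X$ has a logconcave density.*

*Then the total cost has exactly one critical point, and this point is its global minimum.*

*Proof.* In case (a), take $v=1$. The cost of a stratum is $\sqrt{\beta^2C^2+\eta^2S^2}$. In case (b), replace $X$ by $X^\beta$, whose logarithm also has a logconcave density, and take $v(x)=x$. The cost is then $\sqrt{(1+\eta^2)C^2+\eta^2S^2}$.

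Both expressions are convex in $(C,S)$ and strictly increasing in $C$, and $S$ is linear in the $\xi$-coordinates. By Theorems 1 and 2, the total cost is strictly convex. Adjacent strata have different means of $Y$, so the existence argument of Section 2 applies. ∎

## 5. Proportional Allocation

Under proportional allocation, the objective is $\Psi=\sum_kW_k\sigma_k^2$. A minimizer exists by the argument of Section 2, and it satisfies the Lloyd–Max equations

$$
x_k=\frac{\mu_k+\mu_{k+1}}{2},\qquad k=1,\dots,L-1. \tag{LM}
$$

The optimal means $\mu_k$ are also known as the principal points of $X$. Proposition 2 applies to this problem only when $v=1$. A different coordinate lets us go further. In this section $v$ need not be a polynomial, and $\tau$ again denotes an antiderivative of $1/v$.

**Theorem 3.** *Suppose that one of the following holds:*

*(a) $v$ is positive, concave and continuously differentiable on $J$, and $\tau(X)$ has a logconcave density;*

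*(b) $f(x)\propto(1+x^2)^{-(\nu+1)/2}$ on $\mathbb R$ with $\nu>2$, and $v(x)=\sqrt{1+x^2}$.*

*Then $\Psi$ is strictly convex in the coordinates $\zeta_k=\int_{\underline x}^{x_k}v^2f$. Consequently (LM) has exactly one solution for every $L\ge2$.*

Part (a) covers every distribution in the table of Section 2. The choice $v=1$ gives the logconcave case, and $v=1/f$ gives Chow's condition. Part (b) covers, after rescaling, every Student $t$ distribution with finite variance.

The proof is in the Appendix. In each case we find a way to move a stratum to the right such that, relative to $v$, its mean gets no farther from the left endpoint and no closer to the right endpoint.

## 6. Discussion

### 6.1. Necessity of logconcavity

For smooth densities, Definition 1 is exactly the condition for convexity in the coordinates $\xi$. The proof is in the Appendix.

**Proposition 4.** *Fix a scale $v$, and let $f$ be twice continuously differentiable. Then $\Phi$ is convex for every $L$ if and only if $h$ is logconcave.*

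### 6.2. Two heavy tails and multiple optima

Let $f$ be symmetric about zero, and let $L=2$. The boundary $x_1=0$ solves (D). Applying (2) with $v=1$ to the two half-lines shows that it is a strict local *maximum* of $\Phi$ whenever

$$
f(0)\,(\mathbb EX^2)^2>2\,\mathbb E|X|\,\operatorname{Var}|X| . \tag{3}
$$

There are then at least two optimal boundaries, which are mirror images.

For $f(x)=\frac\gamma2(1+|x|)^{-\gamma-1}$ with $\gamma>2$, the ratio of the two sides of (3) is $(\gamma-1)/(\gamma-2)$, which exceeds one. Here $f^{-1/(\gamma+1)}$ is convex, and $\gamma$ can be arbitrarily large. So logconcavity of $f$ cannot be relaxed to convexity of $f^{-r}$ for any $r>0$.

For the Student density in Theorem 3(b), we have $\mathbb E|X|=2f(0)/(\nu-1)$ and $\operatorname{Var}|X|<\mathbb EX^2=1/(\nu-2)$. Thus (3) holds for $2<\nu\le7/3$. These populations have a unique optimum under proportional allocation but not under Neyman allocation. We do not settle the Neyman problem for larger $\nu$.

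### 6.3. Large sampling fractions

Suppose a fraction $\varphi$ of a large population is sampled without replacement. As long as no stratum is exhausted, the variance under Neyman allocation is $(\Phi^2-\varphi\Psi)/n$. For the uniform density on $(0,1)$ with one boundary at $\frac12+t$, this is proportional to

$$
\frac{1-\varphi}{4}+(2-3\varphi)t^2+4t^4 .
$$

The midpoint is a strict local maximum when $2/3<\varphi<1$. Theorem 2 therefore does not extend to arbitrary sampling fractions.

## 7. Conclusion

For the distributions most often used to model survey populations, Dalenius's problem is a convex program once the boundaries are measured in the right units. Its first-order conditions have one solution, and a local method finds it. Two questions remain. One is to determine the Student $t$ distributions for which uniqueness holds under Neyman allocation. The other is to find conditions for uniqueness when the finite population correction matters and the largest units are enumerated completely.

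## Appendix

**Proof of Lemma 3.** By reflection, it suffices to prove the bound for $H_b$ and the claim about $Q$. Both are unaffected by translating $h$ or multiplying it by a positive constant.

*Step 1: Formulas for exponential $h$.* Let $h(t)=e^{2mt}$ and $[a,b]=[-\ell/2,\ell/2]$. In Steps 1 and 2, all quantities are functions of $\ell$, primes denote derivatives in $\ell$, and $s=s(\ell)$. We have

$$
pq=1,\qquad S=\frac{\sinh m\ell}{m},\qquad q=S'+mS,
$$

with $S=\ell$ if $m=0$. Write $d(\ell)$ for $D$. On a general interval, $D=e^{2m(a+b)}d(b-a)$. Comparing this with $\partial_bD=qB$, $\partial_aD=-pA$ and $\partial_a\partial_bD=-pqK(b-a)$ gives

$$
qB=d'+2md,\qquad pA=d'-2md,\qquad d''-4m^2d=s^2 .
$$

Also $d(0)=d'(0)=0$. Put $I(\ell)=\int_0^\ell S(u)s(u)\,du$, and assume for now that $m^2\ne\omega^2$. Direct differentiation verifies that

$$
d=\frac{S^2-s^2}{4(m^2-\omega^2)},\qquad I=\frac{S's-Ss'}{m^2-\omega^2},
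$$

and hence

$$
\Big(\frac d{S^2}\Big)'=\frac{sI}{2S^3},\qquad\Big(\frac d{s^2}\Big)'=\frac{SI}{2s^3}. \tag{4}
$$

By continuity in $m$, (4) also holds when $m^2=\omega^2$.

The first identity in (4) gives

$$
q\Big(B-\frac{2d}{S}\Big)=d'-\frac{2dS'}{S}=\frac{sI}{2S}.
$$

Next, $Q=2ds^2-d'^2+4m^2d^2$ has derivative $4dss'$. By the second identity in (4), so does $ds^2-I^2/4$. Both functions vanish at zero, so $Q=ds^2-I^2/4$.

Lemma 2 gives $H_b=Q/q^2$. Both claims will therefore follow from $Q\ge(sI/(2S))^2$, which is equivalent to

$$
4d\ge\frac{I^2}{s^2}+\frac{I^2}{S^2}. \tag{5}
$$

*Step 2: Proof of (5).* Exchanging $|m|$ and $\omega$ exchanges $S$ and $s$, and leaves $d$ and $I$ unchanged. So we may assume $|m|\ge\omega$, which gives $S\ge s$. Let

$$
\psi=\frac{I}{Ss},\qquad F=\frac{4d}{s^2}-\frac{I^2}{s^4}-\psi^2 .
$$

Inequality (5) says that $F\ge0$. Each term of $F$ tends to zero as $\ell\downarrow0$. By (4),

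$$
F'=\frac{4I^2s'}{s^5}-2\psi\psi'=2\psi^2\Big(2\,\frac{S^2}{s^2}\,\frac{s'}{s}-\frac{\psi'}{\psi}\Big).
$$

The function $u\coth u$ is increasing and at least one for $u>0$. Hence $s'/s\ge1/\ell$, and both ratios in the integrand of

$$
\frac{\psi}{\ell}=\int_0^1\frac{S(r\ell)}{S(\ell)}\,\frac{s(r\ell)}{s(\ell)}\,dr
$$

are nonincreasing in $\ell$. Thus $\psi'/\psi\le1/\ell$, and $F'>0$. This proves the lemma for exponential $h$.

*Step 3: An exponential with the same moments.* Now let $h$ be logconcave but not exponential on $[a,b]$, with $S=1$. Put $(e_1,e_2)=(e^{2\omega t},e^{-2\omega t})$, or $(t,t^2)$ if $\omega=0$. Then $e_1$ is strictly increasing and $e_2$ is a strictly convex function of $e_1$. For $c\le c'$, the function

$$
P_{c,c'}(t)=s(t-c)\,s(t-c')
$$

belongs to $\mathcal V$ and has a positive coefficient on $e_2$. It is negative on $(c,c')$ and positive outside $[c,c']$.

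Define $\bar t\in(a,b)$ by $e_1(\bar t)=\int e_1h$. For each $c\in[a,\bar t)$, there is a unique probability density $g_c$ on $[c,b]$ with affine logarithm and $\int e_1g_c=e_1(\bar t)$. Indeed, this integral increases continuously and strictly from $e_1(c)$ to $e_1(b)$ as the slope ranges over $\mathbb R$. The slope depends continuously on $c$. We extend $g_c$ by zero to $[a,c)$.

Since $\log h-\log g_a$ is concave, the set $\{h>g_a\}$ is an interval, say with endpoints $c_1<c_2$. Then $P_{c_1,c_2}(h-g_a)\le0$ on $[a,b]$. Integrating gives $\int e_2g_a\ge\int e_2h$.

As $c\uparrow\bar t$, the density $g_c$ concentrates at $\bar t$. So $\int e_2g_c$ tends to $e_2(\bar t)$, which is less than $\int e_2h$ by Jensen's inequality. Hence, for some $c$, the density $g=g_c$ satisfies

$$
\int Pg=\int Ph\qquad\text{for all }P\in\mathcal V. \tag{6}
$$

In particular, $g$ and $h$ have the same $S$ and the same function $U$. They therefore have the same $B$, $B_1$ and $D$.

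*Step 4: Comparison at the endpoint.* We claim that $h(b)\le g(b)$. Otherwise, the part of $[c,b]$ where $h>g$ is an interval containing $b$, with left endpoint $c'<b$. We then have $h>g$ on $[a,c)$ and on $(c',b]$, and $h\le g$ on $(c,c')$. This gives $\int P_{c,c'}(h-g)>0$, contradicting (6). Applying the exponential case to $g$ on $[c,b]$, we conclude that

$$
H_b=\frac{2DB_1}{h(b)}-B^2\ \ge\ \frac{2DB_1}{g(b)}-B^2\ \ge\ \Big(B-\frac{2D}{S}\Big)^2 .\qquad∎
$$

**Proof of Theorem 3.** In this proof, $a<b$ are the endpoints of a stratum in the original variable, with $a,b\in J$. Let $W$ be its weight and $\mu$ its mean. The partial derivatives of $\mu$ are $\mu_a=f(a)(\mu-a)/W$ and $\mu_b=f(b)(b-\mu)/W$, and both are positive. In the $\zeta$-coordinates, the gradient of $W\sigma^2$ is $(-\alpha^2,\beta^2)$, where

$$
\alpha=\frac{\mu-a}{v(a)},\qquad\beta=\frac{b-\mu}{v(b)}.
$$

The Hessian has a strictly negative off-diagonal entry. Suppose that some motion of the endpoints satisfies

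$$
\dot a>0,\qquad\dot b>0,\qquad\dot\alpha\le0\le\dot\beta. \tag{7}
$$

Then the Hessian maps a positive vector to a nonnegative vector. It is therefore positive semidefinite, and it is positive definite unless $\dot\alpha=\dot\beta=0$. A nonzero vector in its kernel has two nonzero entries. Convexity for the two outer strata follows by taking limits.

*Part (a).* Let $g$ be the density of $\tau(X)$. Its logarithmic derivative at $\tau(x)$ is $\lambda(x)=(vf)'(x)/f(x)$, which is nonincreasing. Take $\dot a=v(a)$ and $\dot b=v(b)$. With expectations conditional on the stratum, integration by parts gives

$$
\dot\mu=\frac1W\Big[(x-\mu)v(x)f(x)\Big]_a^b=\mathbb E\,v(X)+\operatorname{Cov}(X,\lambda(X)).
$$

Put $\delta=v(\mu)-\dot\mu$. By Jensen's inequality,

$$
\delta\ge\frac1{2W^2}\int_a^b\!\!\int_a^b|x-y|\,|\lambda(x)-\lambda(y)|\,f(x)f(y)\,dx\,dy\ge0. \tag{8}
$$

Since $v$ lies below its tangent lines,

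$$
v(a)\dot\alpha=\dot\mu-v(a)-(\mu-a)v'(a)\le-\delta,\qquad v(b)\dot\beta=v(b)-(b-\mu)v'(b)-\dot\mu\ge\delta .
$$

Thus (7) holds, and the Hessian can be singular only if $\log g$ is affine on the stratum.

Suppose that $\Psi$ is affine on a segment. As in Theorem 2, every boundary moves along the segment. If $L\ge3$, then $\log g$ is affine on a neighborhood of $[\tau(x_1),\tau(x_{L-1})]$. To treat the first stratum, note that

$$
v(b)^2\,\frac{\partial\beta}{\partial b}=v(b)-(b-\mu)v'(b)-v(b)\mu_b\ge\delta+v(a)\mu_a .
$$

For $b$ near $x_1$, the left side tends to zero as $a\downarrow\underline x$. By (8), $\log g$ is affine on the first stratum. Moreover $v(a)f(a)\to0$, so $g$ tends to zero at its left end. Hence $g$ is strictly increasing near $\tau(x_1)$. Likewise it is strictly decreasing near $\tau(x_{L-1})$, a contradiction.

*Part (b).* By symmetry, assume $\mu=\tan\phi$ with $0\le\phi<\pi/2$. Substitute $x=\tan(\phi+u)$, so that the stratum becomes $-u_-<u<u_+$, with $u_+<\pi/2$. Let $w(u)=\cos^{\nu-2}(\phi+u)$ on the stratum and $w(u)=0$ elsewhere. The statement that $\mu$ is the mean reads

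$$
\int w(u)\sin u\,du=0. \tag{9}
$$

We have $w(u)\le w(-u)$ for $0<u<\min(u_-,u_+)$, so (9) forces $u_-\le u_+$. Thus $|u|<\pi/2$ on the stratum. Also, $w(u)-w(-u)$ is nonpositive on $(0,u_-)$ and nonnegative on $(u_-,u_+)$. Using (9),

$$
\int w\sin u\tan^2u\,du=\int_0^{u_+}\big(w(u)-w(-u)\big)\sin u\,\big(\tan^2u-\tan^2u_-\big)\,du\ge0. \tag{10}
$$

Now change variables to $r=(x-\mu)/\sqrt{1+x^2}=\sin u/\cos\phi$, which runs from $-\alpha$ to $\beta$. Condition (9) becomes $M(\phi,\alpha,\beta)=0$, where

$$
M(\phi,\alpha,\beta)=\int_{-\alpha}^{\beta}r\,\frac{\cos^{\nu-2}(\phi+u)}{\cos u}\,dr,\qquad u=\arcsin(r\cos\phi).
$$

Clearly $\partial M/\partial\beta>0$. At fixed $r$ we have $\partial u/\partial\phi=-\tan\phi\tan u$, and so

$$
\frac{\partial}{\partial\phi}\log\frac{\cos^{\nu-2}(\phi+u)}{\cos u}=-(\nu-2)(\tan\phi+\tan u)-\tan\phi\tan^2u .
$$

By (9) and (10),

$$
\cos^2\phi\;\frac{\partial M}{\partial\phi}=-(\nu-2)\int w\sin u\tan u\,du-\tan\phi\int w\sin u\tan^2u\,du<0 .
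$$

The implicit function theorem gives a motion with $\dot\phi=1$, $\dot\alpha=0$ and $\dot\beta>0$. Both endpoints move to the right, because $\phi+u$ is increasing in $r$ and has $\phi$-derivative $\cos(\phi+u)/(\cos\phi\cos u)>0$. So (7) holds, and every inner stratum has a positive definite Hessian. This proves strict convexity for $L\ge3$.

For $L=2$, a failure of strict convexity would make $\beta=(b-\mathbb E[X\mid X<b])/\sqrt{1+b^2}$ constant on an interval. By analyticity it would be constant on $\mathbb R$. But it tends to $1$ as $b\to\infty$, and to $1/(\nu-1)<1$ as $b\to-\infty$. ∎

**Proof of Proposition 4.** Sufficiency is Theorem 1. For necessity, suppose $\Phi$ is convex for every $L$.

Given a stratum with endpoints in $J$, cut each of the two complementary intervals into $j$ strata of equal $\xi$-length. The resulting stratification is an affine function of the coordinates of the given stratum, so its total cost is convex in those coordinates. The added strata cost at most $(\sum W\sigma^2)^{1/2}$ in total. This tends to zero as $j\to\infty$, because their mesh vanishes on compact subsets of $J$ and $\mathbb EX^2<\infty$. The cost of a single stratum is thus a pointwise limit of convex functions, and so it is convex.

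If $h$ is not logconcave, then $\log h$ is strictly convex on some interval. On a short enough subinterval, $Q>0$. There Lemma 2 gives

$$
(p,q)\,H\,(p,q)^{\top}=p\,(pH_a-qQ)+q\,(qH_b-pQ)<0,
$$

which contradicts convexity. ∎
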